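# A short proof of Stainsby's MaxMin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stainsby's MaxMin algorithm greedily multiplies local Okutsu numerators to produce a reduced triangular basis of any fractional ideal in the integral closure of a discrete valuation ring. We give a short, self-contained proof of its correctness. A determinant bounds the sum of the values of any triangular family of polynomials, and an invariant of the greedy rule shows that MaxMin attains this bound. The proof uses no types, Newton polygons or residual polynomials. It also shows that the prime ideals may be ordered arbitrarily.

## 1. Introduction

Let $\mathcal O$ be a discrete valuation ring with fraction field $K$. Let $L=K(\theta)$, where $\theta$ is a root of a monic irreducible polynomial $f\in\mathcal O[x]$, and assume that the integral closure $\mathcal O_L$ is a finite $\mathcal O$-module. Finding a reduced triangular basis of a fractional ideal of $\mathcal O_L$ amounts to finding, in each degree below $\deg f$, a monic polynomial that maximises a minimum of shifted valuations.

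**Previous results.** Okutsu [10] solved this problem when $f$ is irreducible over the completion of $K$. For general $f$, the method of quotients of Guàrdia, Montes and Nart [7] and the method of multipliers (see Bauch [2]) give reduced bases that need not be triangular. Bauch and Tran [4] obtain triangular bases using linear algebra.

Stainsby [13] showed that a greedy rule, MaxMin, gives bases that are both reduced and triangular. He proves two main theorems.

* Every monic polynomial of small enough degree is dominated, at all the prime ideals simultaneously, by a product of local Okutsu numerators of the same degree [13, Theorem 2.6].
* MaxMin finds the best such product in each degree, provided the prime ideals are ordered compatibly with a certain tree of types [13, Theorem 3.3].

Together these give the correctness of the algorithm [13, Theorem 3.4]. Later work of Moraes de Oliveira and Nart [8] and of Poteaux and Weimann [11] builds on this result, but Stainsby's proof is the only one I know.

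That proof [13, §§5–6] starts from valuation formulas in the theory of higher Newton polygons. It obtains the first theorem through a non-optimised tree of types and a rewriting procedure for products. It obtains the second by induction on the tree, with two auxiliary versions of the algorithm and four branching cases.

**What is new.** We prove directly that the greedy polynomials are optimal among all monic polynomials (Theorem 1). The new steps are an invariant of the greedy rule (Lemma 5) and its use to treat all degrees at once, by comparison with one determinant (Lemma 6). All three of Stainsby's theorems follow in their full generality (Corollary 7). His condition on the ordering is not needed, and we obtain a closed formula for the optimal values.

Apart from basic facts about complete valued fields, the proof uses only the defining properties of an Okutsu frame, which is the input of the algorithm. Even Okutsu's theorem is reproved. We assume nothing about separability or the residue field.

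## 2. The algorithm and the theorem

Let $E$ be a field complete for a discrete valuation $v$, and extend $v$ to an algebraic closure. A *prime* is a monic irreducible polynomial in $E[x]$. For a prime $P$ with a root $\alpha$, put
$$w_P(h)=v(h(\alpha))\qquad(h\in E[x]).$$
This does not depend on the choice of $\alpha$, because the extension of $v$ is unique. It is infinite exactly when $P\mid h$. For primes $P,Q$, put
$$u(P,Q)=\frac{w_P(Q)}{\deg Q}.$$

**Frames.** An *Okutsu frame* of a prime $F$ is a sequence of primes $\phi_0,\dots,\phi_r=F$ with the following properties. Their degrees satisfy $1=m_0<\dots<m_r$, and each divides the next. The numbers $t_j=u(F,\phi_j)$ satisfy $t_0<\dots<t_r=\infty$. Finally, for $0\le j<r$,
$$u(F,P)\le t_j\quad\text{for every prime }P\text{ with }\deg P<m_{j+1}.\tag{1}$$

Each integer $0\le i\le\deg F$ has a unique expansion $i=\sum_{j\le r}d_jm_j$ in non-negative integer digits with $d_j<m_{j+1}/m_j$ for $j<r$. The $i$-th *numerator* of the frame is
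$$g_i=\prod_{j\le r}\phi_j^{d_j}.$$
It is monic of degree $i$, and $g_{\deg F}=F$.

**MaxMin.** Let $F_1,\dots,F_s$ be distinct primes, listed in any order. Let $n_p=\deg F_p$ and $N=\sum_p n_p$. Fix a frame of each $F_p$, with numerators $g_{p,i}$, and fix real numbers $a_1,\dots,a_s$. Write
$$w_p=w_{F_p},\qquad u_{pq}=u(F_p,F_q),\qquad W(h)=\min_p\bigl(w_p(h)-a_p\bigr).$$

The algorithm keeps a counter for each index $p$. Its value at time $k$ is $i_p(k)$, and $i_p(0)=0$. At each time $k=0,\dots,N-1$, put
$$G_k=\prod_p g_{p,\,i_p(k)},\qquad \sigma_p(k)=w_p(G_k)-a_p .$$
We call $\sigma_p(k)$ the *score* of $p$. The algorithm *chooses* the least index with minimal score and increases its counter by one.

Since $\deg G_k=k<N$, some $F_p$ does not divide $G_k$. So the minimal score $W(G_k)$ is finite. An index whose counter has reached $n_p$ has infinite score and is not chosen again. Hence the algorithm is well defined, and it chooses each $p$ exactly $n_p$ times.

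**Theorem 1.** *For $0\le k<N$, every monic $h\in E[x]$ of degree $k$ satisfies $W(h)\le W(G_k)$. Moreover, if $p$ is chosen at time $k$, then*
$$W(G_k)=w_p\bigl(g_{p,\,i_p(k)}\bigr)-a_p+\sum_{q\ne p}i_q(k)\,u_{pq}.\tag{2}$$

## 3. Three elementary lemmas

The first lemma is classical; see [1] for this ultrametric.

**Lemma 2.** *The function $u$ is symmetric, and for all primes $P,Q,R$,*
$$u(P,R)\ge\min\{u(P,Q),\,u(Q,R)\},$$
*with equality if $u(P,Q)\ne u(Q,R)$.*

*Proof.* The number $u(P,Q)$ is the mean of $v(\alpha-\beta)$ over the roots $\alpha$ of $P$ and $\beta$ of $Q$, counted with multiplicity. So $u$ is symmetric.

Fix a root $\beta$ of $Q$, and choose a root $\alpha$ of $PR$ with $v(\alpha-\beta)$ maximal. The statement is symmetric in $P$ and $R$, so we may assume $P(\alpha)=0$. Every root $\gamma$ of $R$ satisfies
$$v(\alpha-\gamma)\ge\min\{v(\alpha-\beta),v(\beta-\gamma)\}=v(\beta-\gamma).$$
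Averaging over $\gamma$ gives $u(P,R)\ge u(Q,R)$, which proves the inequality.

Applied to all orderings of $P,Q,R$, the inequality shows that the least of the three values occurs at least twice. This gives the case of equality. ∎

For the rest of this section, fix a prime $F$ with a frame. The next lemma is a form of Okutsu's theorem [10]. Its proof is the usual key-polynomial comparison of values at a root of $F$ and at a root of $\phi_j$ (compare [9]).

**Lemma 3.** *If $h=\sum_{i<\deg F}c_ig_i$ with $c_i\in E$, then $v(c_i)+w_F(g_i)\ge w_F(h)$ for every $i$.*

*Proof.* Let $j<r$ and $\phi=\phi_j$. Take any nonzero $A\in E[x]$ of degree less than $m_{j+1}$, and write $A=A'\phi+B$ with $\deg B<m_j$.

By (1), each prime factor $P$ of $A$ has $u(F,P)\le t_j=u(F,\phi)$. So $u(\phi,P)\ge u(F,P)$ by Lemma 2, and hence $w_\phi(A)\ge w_F(A)$.

If $B$ is not constant, each prime factor $P$ of $B$ has $u(F,P)\le t_{j-1}<t_j$, so $u(\phi,P)=u(F,P)$. Hence $w_\phi(B)=w_F(B)$, and this also holds for constant $B$. Therefore
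$$w_F(B)=w_\phi(B)=w_\phi(A)\ge w_F(A).$$
It follows that $w_F(A'\phi)\ge w_F(A)$ too. Repeating the argument with $A'$, we see that every term of the $\phi$-adic expansion $A=\sum_e B_e\phi^e$ has $w_F$-value at least $w_F(A)$.

Now expand $h$ in powers of $\phi_{r-1}$, expand the coefficients in powers of $\phi_{r-2}$, and continue down to $\phi_0$. At each stage every term has value at least $w_F(h)$. The final terms are the $c_ig_i$. ∎

For $0\le i\le\deg F$, define
$$\tau(i)=t_j,\qquad\text{where $j\le r$ is the largest index with } m_j\mid i.$$
In particular, $\tau(0)=\tau(\deg F)=\infty$.

**Lemma 4.** *Let $P\ne F$ be a prime, and let $0\le i\le \deg F$.*

*(a) If $u(P,F)<\tau(i)$, then $w_P(g_i)=i\,u(P,F)$.*

*(b) If $u(P,F)\ge\tau(i)$, then $0<i<\deg F$ and*
$$w_P(g_i)\ge w_P(g_{i-1})+\delta,\qquad\text{where }\delta=w_F(g_i)-w_F(g_{i-1})\in\mathbb Q .$$

*Proof.* Let $\tau(i)=t_j$. The digits $d_0,\dots,d_{j-1}$ of $i$ are zero.

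(a) Every factor $\phi_l$ of $g_i$ has $l\ge j$, so $t_l>u(P,F)$. Lemma 2 gives $u(P,\phi_l)=u(P,F)$, that is, $w_P(\phi_l)=m_l\,u(P,F)$. Add these values over the factors of $g_i$.

(b) Since $u(P,F)$ is finite, we have $j<r$. Thus $0<i<\deg F$ and $d_j\ge1$. Reading off the digits gives $g_i=g_{i-m_j}\phi_j$ and $g_{i-1}=g_{i-m_j}\,g_{m_j-1}$, so
$$g_i\,g_{m_j-1}=g_{i-1}\,\phi_j .$$
Every factor $\phi_l$ of $g_{m_j-1}$ has $t_l<t_j\le u(P,F)$. By Lemma 2,
$$w_P(g_{m_j-1})=w_F(g_{m_j-1})<\infty\qquad\text{and}\qquad w_P(\phi_j)\ge w_F(\phi_j).$$
Applying $w_P$ and $w_F$ to the identity above proves (b). ∎

## 4. Proof of Theorem 1

Write $\tau_q$ for the function $\tau$ of the frame of $F_q$. The key point is that, seen from the chosen index, all the other factors of $G_k$ are in case (a) of Lemma 4.

**Lemma 5.** *If $p$ is chosen at time $k$, then $u_{pq}<\tau_q(i_q(k))$ for every $q\ne p$.*

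*Proof.* Suppose not, and let $k$ be the first time at which the assertion fails. Call $q\neq p$ *bad* if $u_{pq}\ge\tau_q(i_q(k))$. Every bad index was chosen before time $k$, since $\tau_q(0)=\infty$. Let $k'<k$ be the last time at which a bad index was chosen, and let $q$ be that index. Then $i_q(k)=i_q(k')+1$.

Let $T$ be the set of indices chosen strictly between times $k'$ and $k$. No element of $T$ is bad. Let $\ell\in T$. When $\ell$ was chosen in this interval, the counter of $q$ already had the value $i_q(k)$. So the minimality of $k$ gives
$$u_{\ell q}<\tau_q(i_q(k))\le u_{pq}.$$
Hence $\ell\ne p$, and $u_{p\ell}=u_{q\ell}$ by Lemma 2.

This common value is less than $\tau_\ell(i_\ell(k'))$, because the assertion holds at time $k'$. It is also less than $\tau_\ell(i_\ell(k))$, because $\ell$ is not bad. Lemma 4(a) therefore gives
$$w_p(g_{\ell,i})=w_q(g_{\ell,i})=i\,u_{p\ell}\qquad\text{for } i=i_\ell(k')\text{ and for }i=i_\ell(k).$$

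Now compare $G_k$ with $G_{k'}$, factor by factor.

* The factor with index $\ell\in T$ changes the scores of $p$ and $q$ by the same finite amount.
* By Lemma 4(b), the factor with index $q$ adds a finite amount $\delta$ to the score of $q$, and at least $\delta$ to the score of $p$.
* The other factors do not change.

So there is a real number $\Delta$ such that
$$\sigma_q(k)=\sigma_q(k')+\Delta,\qquad \sigma_p(k)\ge\sigma_p(k')+\Delta .$$
Since $q$ was chosen at time $k'$, we have $\sigma_q(k')\le\sigma_p(k')$, with strict inequality if $p<q$. The same therefore holds at time $k$. Thus $p$ is not chosen at time $k$, a contradiction. ∎

If $p$ is chosen at time $k$, then $W(G_k)=\sigma_p(k)$. So Lemmas 5 and 4(a) give formula (2).

Now sum (2) over $k$. The counter of the chosen index $p$ takes each value $0,\dots,n_p-1$ once. The last term of (2) contributes $u_{pq}$ once for each pair of times at which two distinct indices $p$ and $q$ are chosen, namely at the later of the two times. There are $n_pn_q$ such pairs. Hence
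$$\sum_{k<N}W(G_k)=D,\qquad\text{where}\quad D:=\sum_p\sum_{i<n_p}\bigl(w_p(g_{p,i})-a_p\bigr)+\sum_{q<p}n_pn_q\,u_{pq}.\tag{3}$$

No triangular family has a larger sum. To see this, we use the determinant behind the classical formula for the index of a polynomial in terms of the indices and resultants of its factors (recalled in [11, §2]).

**Lemma 6.** *If $h_0,\dots,h_{N-1}\in E[x]$ are monic and $\deg h_k=k$, then $\sum_k W(h_k)\le D$.*

*Proof.* Write
$$h_k\equiv\sum_{i<n_p}c_{(p,i),k}\;g_{p,i}\pmod{F_p},\qquad c_{(p,i),k}\in E.$$
Let $C$ be the $N\times N$ matrix $(c_{(p,i),k})$, with rows in lexicographic order. Any two families $(h_k)$ as in the statement differ by a unitriangular change of basis. So $\det C$ does not depend on the family.

To compute it, take the family $F_1\cdots F_{p-1}\,g_{p,i}$, for $1\le p\le s$ and $0\le i<n_p$. Then $C$ is block triangular. Its $p$-th diagonal block is the matrix of multiplication by $F_1\cdots F_{p-1}$ on $E[x]/(F_p)$. The determinant of this block is the product of the values of $F_1\cdots F_{p-1}$ at the $n_p$ roots of $F_p$, counted with multiplicity. Hence
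$$v(\det C)=\sum_p n_p\,w_p(F_1\cdots F_{p-1})=\sum_{q<p}n_pn_q\,u_{pq}.$$

For the given family, Lemma 3 applied to the remainder of $h_k$ modulo $F_p$ gives
$$v(c_{(p,i),k})\ge w_p(h_k)-w_p(g_{p,i})\ge W(h_k)-\bigl(w_p(g_{p,i})-a_p\bigr).$$
Each term in the expansion of $\det C$ uses every row and every column once. Therefore
$$v(\det C)\ge\sum_kW(h_k)-\sum_p\sum_{i<n_p}\bigl(w_p(g_{p,i})-a_p\bigr).$$
Substituting the value of $v(\det C)$ proves the lemma. ∎

Finally, let $h$ be monic of degree $k<N$. Apply Lemma 6 to the family $G_0,\dots,G_{N-1}$ with $G_k$ replaced by $h$. By (3),
$$D-W(G_k)+W(h)\le D.$$
So $W(h)\le W(G_k)$, and Theorem 1 is proved. ∎

## 5. Stainsby's theorems

Return to the setting of §1. Let $\pi$ be a uniformiser of $\mathcal O$, with $v(\pi)=1$. Let $E$ be the completion of $K$, with valuation ring $\mathcal O_E$.

Since $\mathcal O_L$ is finite over $\mathcal O$, the algebra $L\otimes_KE$ is the product of the completions of $L$ at the nonzero prime ideals $\mathfrak p$ of $\mathcal O_L$ [12, Ch. II, §3]. Thus $f=\prod_{\mathfrak p}F_{\mathfrak p}$ with distinct primes $F_{\mathfrak p}\in\mathcal O_E[x]$, and
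$$w_{F_{\mathfrak p}}(h)=v_{\mathfrak p}(h(\theta))/e_{\mathfrak p}\qquad(h\in K[x]),$$
where $e_{\mathfrak p}$ is the ramification index.

Let $S=\{\mathfrak p_1,\dots,\mathfrak p_s\}$ be a nonempty set of these prime ideals, in any order, and let $I$ be a nonzero fractional ideal. Put
$$F_p=F_{\mathfrak p_p},\qquad a_p=v_{\mathfrak p_p}(I)/e_{\mathfrak p_p}.$$
Then $W(h)$ is the quantity written $w_{S,I}(h(\theta))$ in [13]. Two conventions of [13] differ from ours.

**Frames.** The input in [13] is an Okutsu frame of each $F=F_p$, with members in $\mathcal O[x]$, as supplied by the Montes algorithm [6]. In the usual convention ([3, §1], [11, §2]), the list is completed by an approximation to $F$, and its first member may have degree $m>1$. In that case the definition requires every monic polynomial in $\mathcal O_E[x]$ of degree less than $m$ to have $w_F$-value $0$.

We end the list with $F$ itself, and we prepend $x$ when $m>1$. This gives a frame in the sense of §2, with the same numerators as in [13] in all degrees below $\deg F$. The usual definition states (1) for polynomials in $\mathcal O_E[x]$. For any other prime $P$ it is automatic: the roots of $P$ have negative valuation, so $u(F,P)<0\le t_0$.

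**Approximations.** For a multi-index $\mathbf i=(i_p)$ with $0\le i_p\le n_p$, put $G_{\mathbf i}=\prod_pg_{p,i_p}$. Stainsby replaces each last numerator $g_{p,n_p}=F_p$ by an *Okutsu approximation* $\Phi_p$, a monic polynomial in $\mathcal O[x]$ of degree $n_p$ with $w_p(\Phi_p)$ sufficiently large. Write $\widetilde G_{\mathbf i}$ and $\widetilde G_k$ for the resulting products, which lie in $\mathcal O[x]$.

He runs MaxMin with *formal* values for the $\Phi_p$. The value $w_p(\Phi_p)$ is declared infinite. For $q\neq p$, he uses the value $w_q(\Phi_p)$ shared by all sufficiently good approximations. This equals $w_q(F_p)$, because $w_q(F_p)$ is finite and $w_q(\Phi_p-F_p)\to\infty$ as $\Phi_p\to F_p$. So the formal valuations of $\widetilde G_{\mathbf i}$ are the actual valuations of $G_{\mathbf i}$, and his algorithm is exactly that of §2.

Suppose that $\Phi_p\equiv F_p\pmod{\pi^M}$ for all $p$, which can be arranged for any $M$. Then $\widetilde G_k-G_k\in\pi^M\mathcal O_E[x]$, so $W(\widetilde G_k-G_k)\ge M-\max_pa_p$. Since $W$ satisfies the ultrametric inequality,
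$$W(\widetilde G_k)=W(G_k)\qquad\text{whenever } M>W(G_k)+\max_pa_p.\tag{4}$$

**Corollary 7** (Theorems 3.3, 3.4 and 2.6 of [13], for any ordering of $S$).

*(i) Each multi-index output by MaxMin maximises $W(G_{\mathbf i})$ among the multi-indices of the same degree $\sum_p i_p$.*

*(ii) Choose the approximations so that $W(\widetilde G_k)=W(G_k)$ for all $k<N$, as (4) allows. Then each $\widetilde G_k$ maximises $W$ among the monic polynomials of degree $k$ in $E[x]$. If $S$ consists of all nonzero prime ideals of $\mathcal O_L$, the elements*
$$\widetilde G_k(\theta)\big/\pi^{\lfloor W(G_k)\rfloor},\qquad 0\le k<\deg f,$$
*form a triangular $\mathcal O$-basis of $I$. This basis is reduced: the $w_{S,I}$-value of any $K$-linear combination is the minimum of the values of its terms.*

*(iii) Let $h\in\mathcal O[x]$ be monic of degree $k<N$. For sufficiently good approximations, some $\widetilde G_{\mathbf i}$ of degree $k$ satisfies $w_p(\widetilde G_{\mathbf i})\ge w_p(h)$ for every $p$.*

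*Proof.* (i) In degrees below $N$, apply Theorem 1 to $h=G_{\mathbf i}$. In degree $N$ there is only one multi-index.

(ii) The first assertion is Theorem 1. Let $h=\sum_{k\le d}c_k\widetilde G_k$, with $d<N$, $c_k\in K$ and $c_d\neq0$. Since $h/c_d$ is monic of degree $d$, we have $W(c_d\widetilde G_d)\ge W(h)$. Hence also $W(h-c_d\widetilde G_d)\ge W(h)$. By induction on $d$, every term $c_k\widetilde G_k$ has value at least $W(h)$. With the ultrametric inequality, this gives
$$W(h)=\min_k\bigl(v(c_k)+W(G_k)\bigr),$$
which proves reducedness.

If $S$ contains all the nonzero prime ideals, then $N=\deg f$. Every element of $L$ is then uniquely of the form $h(\theta)=\sum_{k<N}c_k\widetilde G_k(\theta)$. It lies in $I$ if and only if $W(h)\ge0$, that is, if and only if $v(c_k)\ge-\lfloor W(G_k)\rfloor$ for all $k$.

(iii) Since $k<\deg f$, we have $h(\theta)\ne0$. Run MaxMin for the ideal $h(\theta)\mathcal O_L$, that is, with $a_p=w_p(h)$. By (4) and Theorem 1, sufficiently good approximations give
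$$W(\widetilde G_k)=W(G_k)\ge W(h)=0 .$$
This says that $w_p(\widetilde G_k)\ge w_p(h)$ for every $p$. ∎

## 6. Remarks

**Ties.** The order of the primes is arbitrary, but it must stay fixed during the run. This is used at the end of the proof of Lemma 5, and it cannot be dropped. Over $\mathbb Q_3$, take $F_1=x^2+1$ and $F_2=x^2+4$, with frames $(x,F_p)$ and $a_1=a_2=0$. The scores tie at times $0$ and $1$. Choosing first $1$ and then $2$ gives $x^2$, with $W(x^2)=0$, whereas $W(F_1)=1$. Stainsby gives a similar example in [13, §3.2].

**A numerical check.** In the example of [13, §3.3], the degrees are $4,6,3$, with $u_{12}=u_{13}=4$, $u_{23}=17/3$ and all $a_p=0$. The three sums $\sum_{i<n_p}w_p(g_{p,i})$ are $36$, $78$ and $12$. Thus $D=126+96+48+102=372$. The values in Stainsby's table are
$$0,\ 4,\ 8,\ 12,\ 18,\ 24,\ 29,\ 33,\ 37,\ 42,\ 51,\ 55,\ 59,$$
and their sum is $372$, as (3) requires.

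**The split case.** If all the $F_p$ are linear and all $a_p=0$, MaxMin lists their roots in a $P$-ordering in the sense of Bhargava [5]. The determinant in Lemma 6 is then Vandermonde's.

## References

1. M. Alberich-Carramiñana, J. Guàrdia, E. Nart, J. Roé, *Okutsu frames of irreducible polynomials over henselian fields*, arXiv:2111.02811.
2. J.-D. Bauch, *Computation of integral bases*, arXiv:1507.04058.
3. J.-D. Bauch, E. Nart, H. D. Stainsby, *Complexity of OM factorizations of polynomials over local fields*, arXiv:1204.4671.
4. J.-D. Bauch, H. T. N. Tran, *Computation of triangular integral bases*, ANTS XIII, Open Book Series 2 (2019), doi:10.2140/obs.2019.2.69.
5. M. Bhargava, *P-orderings and polynomial functions on arbitrary subsets of Dedekind rings*, J. Reine Angew. Math. 490 (1997), 101–127.
6. J. Guàrdia, J. Montes, E. Nart, *Okutsu invariants and Newton polygons*, Acta Arith. 145 (2010), 83–108.
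7. J. Guàrdia, J. Montes, E. Nart, *Higher Newton polygons and integral bases*, J. Number Theory 147 (2015), 549–589.
8. N. Moraes de Oliveira, E. Nart, *Reduced normal form of local integral bases*, arXiv:1604.06606.
9. N. Moraes de Oliveira, E. Nart, *Defectless polynomials over henselian fields and inductive valuations*, arXiv:1903.06736.
10. K. Okutsu, *Construction of integral basis I, II*, Proc. Japan Acad. Ser. A 58 (1982), 47–49, 87–89.
11. A. Poteaux, M. Weimann, *Fast integral bases computation*, arXiv:2405.13577.
12. J.-P. Serre, *Corps locaux*, 2nd ed., Hermann, 1968.
13. H. D. Stainsby, *Triangular bases of integral closures*, arXiv:1506.01904 (2015); J. Symbolic Comput. 87 (2018). Theorem and section numbers refer to the arXiv version.
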